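\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The decay of convolution powers on $\Z^d$]{The Decay of Convolution Powers on $\Z^d$ and Dispersion in Periodic Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The supremum of the $n$th convolution power of a nonzero, finitely supported complex function on $\Z^d$ is comparable, for all $n\ge2$, to $r^nn^{-\mu}(\log n)^k$ with $\mu$ rational and $k$ a nonnegative integer. No condition is imposed on the maxima of the Fourier transform. This answers a question of Randles and Saloff-Coste, who had settled the case $d=1$. In the plane we identify $\mu$ as the reciprocal of a Newton height and decide when the logarithm is present. Two-sided bounds of the same form hold for all $\ell^p$ norms and for matrix-valued functions.

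As a consequence, every periodic Schr\"odinger operator on a lattice has an exact rate of dispersion, whatever its caustics and band crossings may be. The exponent is positive precisely when there is no flat band.
\end{abstract}

\maketitle

\section{Introduction}

The position of a random walk on $\Z^d$ with step distribution $\phi$ is distributed after $n$ steps according to the convolution power
\begin{equation}\label{eq:inversion}
\phi^{(n)}(x)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\hat\phi(\xi)^ne^{-ix\cdot\xi}\,d\xi,
\qquad \hat\phi(\xi)=\sum_{x\in\Z^d}\phi(x)e^{ix\cdot\xi}.
\end{equation}
If the support of $\phi$ is finite and lies in no affine hyperplane, then all maxima of $|\hat\phi|$ are nondegenerate and $\norm{\phi^{(n)}}_\infty$ is comparable to $n^{-d/2}$.

Our subject is the size of $\phi^{(n)}$ when positivity is dropped. Complex and matrix-valued $\phi$ arise as smoothing procedures, difference schemes, quantum walks and time-one propagators of lattice wave equations. The maxima of $|\hat\phi|$ can then be degenerate or fail to be isolated, and oscillation competes with damping in~\eqref{eq:inversion}.

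In one dimension the outcome is known. Continuing work of Diaconis and Saloff-Coste~\cite{DS}, Randles and Saloff-Coste~\cite{RS1} proved that if the support of $\phi:\Z\to\C$ is finite and has more than one point, then $\norm{\phi^{(n)}}_\infty$ is comparable to $r^nn^{-1/h}$. Here $r=\max|\hat\phi|$ and $h\ge2$ is an integer. The corresponding power laws for $\norm{\phi^{(n)}}_1$ go back to the theory of difference schemes~\cite{Th}.

The decay of $\norm{\phi^{(n)}}_\infty$ on $\Z^d$ is the first of four questions posed in~\cite{RS2}. It is answered there when each maximum of $|\hat\phi|$ is governed by a weighted homogeneous polynomial with positive definite real part; see~\cite{ARV} for recent pointwise estimates in that setting. Certain maxima with an imaginary homogeneous leading term are treated in~\cite{BR,Ra}, and a class of inhomogeneous ones in~\cite{RS3}. Each of these results prescribes the local form of $\hat\phi$. The obstacle to a general theorem is the supremum over $x$. For a fixed analytic phase there are asymptotic expansions~\cite{Ma,Var}, but here the velocity $x/n$ is a parameter which may move with $n$, and the expansions are not uniform in it.

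A way past this obstacle appears in the work of Borovyk and Goldberg~\cite{BG} on the Klein-Gordon equation on $\Z^2$. They regard the propagator as a family of oscillatory integrals indexed by velocity and read the local decay rates from Newton polygons. The stability of those rates under a change of velocity~\cite{IM}, with a partition of unity, then gives the sharp global rate $t^{-3/4}$. Sharp rates have since been found for other individual equations, among them the Klein-Gordon and wave equations in higher dimensions~\cite{CI,YZ} and a fourth-order Schr\"odinger equation~\cite{Ch}.

We apply this strategy to arbitrary $\phi$. On $\Z^2$ the Newton polygon of the complex function $\log\hat\phi$ turns out to determine the rate in every case. In higher dimensions the Newton polyhedron of a phase need not determine its decay, and the decay need not be stable~\cite{Var}. We therefore read the exponents from a different series, that of the time average of the squared kernel, expanded in time and velocity together. The conclusion is that
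\[
\norm{\phi^{(n)}}_p\asymp r^nn^{-\mu(p)}(\log n)^{k(p)},\qquad 1\le p\le\infty,
\]
in every dimension, where $\mu(p)$ is a piecewise linear function of $1/p$ with rational coefficients. In general these exponents come from a resolution of singularities. We give explicit descriptions only for $p=\infty$, when $d=2$ or $\mu(\infty)<1$.

Notes on the method:
Averaging in time turns exponentials into resolvents. Their integrals are constructible functions, by a theorem of Cluckers and Miller~\cite{CM1} which extends~\cite{CLR}. This theory has been used before to bound oscillatory integrals by some negative power~\cite{CM3} and to describe the algebra they generate~\cite{CCMRS}. Our computation of norms by rectilinearization is close to the study of Lebesgue classes in~\cite{CM2}; for suprema of constructible functions see also~\cite{BSV}. The main work is to remove the time average without loss. For upper bounds we use the uniform piecewise monotonicity of o-minimal families. This idea is taken from the stationary set method of Basu, Guo, Zhang and Zorin-Kranich~\cite{BGZZ}. Applied to resolvents in place of sublevel sets, it keeps the cancellation responsible for decay faster than $1/n$. For lower bounds we prove a Tauberian theorem, in the spirit of Hayman's regularity theorems for multivalent functions~\cite{Ha}.

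Section~\ref{sec:results} contains the statements and two examples. The theorems are proved in Section~\ref{sec:proofs}, apart from two propositions on constructible functions. Section~\ref{sec:quantum} treats periodic Schr\"odinger operators and harmonic crystals, and Section~\ref{sec:constr} supplies the two remaining proofs.

\section{Main results}\label{sec:results}

We write $A\lesssim B$ if $A\le CB$ with a constant independent of the variables displayed, and $A\asymp B$ if also $B\lesssim A$. Constants may depend on $\phi$ and $p$. Matrices carry the Hilbert-Schmidt norm $|\cdot|$.

Let $\phi$ be a function on $\Z^d$ whose values are complex $m\times m$ matrices. We assume throughout that
\begin{equation}\label{eq:expdecay}
\sum_x|\phi(x)|e^{\delta|x|}<\infty\quad\text{for some }\delta>0.
\end{equation}
This holds for all finitely supported $\phi$, and it says that $\hat\phi$ is real analytic. Let $r$ be the maximum over $\xi$ of the spectral radius of $\hat\phi(\xi)$. If $r=0$ then $\phi^{(m)}=0$, so we suppose $r>0$.

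\begin{thm}\label{thm:main}
For each $1\le p\le\infty$ there are numbers $\mu(p)\in\R$ and $k(p)\ge0$ such that
\begin{equation}\label{eq:main}
\norm{\phi^{(n)}}_p\asymp r^nn^{-\mu(p)}(\log n)^{k(p)}\qquad\text{for all }n\ge2.
\end{equation}
The exponent $\mu(p)$ is the minimum of finitely many affine functions of $1/p$ with rational coefficients. Each $k(p)$ has the form $b/2+j/p$ with integers $b\ge0$ and $0\le j\le d$. Moreover $\mu(\infty)$ is rational and $k(\infty)$ is an integer.
\end{thm}

In the next two theorems $\phi$ is scalar and normalized so that $r=1$. The first says that slow decay has only one cause, namely that $\hat\phi$ is close to a plane wave on a large set. Fix a sufficiently large cube $V\subset\R^d$ centered at the origin, and put
\[
\cV(t)=\sup_{u\in\R,\ v\in V}\vol\big\{\xi\in[-2\pi,2\pi]^d:\ |\hat\phi(\xi)-e^{i(u+v\cdot\xi)}|\le1/t\big\}.
\]

\begin{thm}\label{thm:volume}
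Suppose there is $a<1$ such that one of $\norm{\phi^{(n)}}_\infty$ and $\cV(n)$ is not $O(n^{-a})$. Then $\norm{\phi^{(n)}}_\infty\asymp\cV(n)$.
\end{thm}

Now let $d=2$. Call $\xi^*$ a \emph{peak} if $|\hat\phi(\xi^*)|=1$. Near a peak,
\begin{equation}\label{eq:peak}
\hat\phi(\xi^*+\xi)=\hat\phi(\xi^*)\,e^{iv^*\cdot\xi-f(\xi)},\qquad v^*\in\R^2,\quad \Re f\ge0,\quad f(\xi)=O(|\xi|^2).
\end{equation}
The analytic function $f$ vanishes identically only if $\phi$ is supported at one point. Let $\sum c_\alpha y^\alpha$ be its Taylor series in smooth real local coordinates $y$ centered at $0$. The Newton polygon is the convex hull of the quadrants $\alpha+[0,\infty)^2$ with $c_\alpha\neq0$, and the Newton distance is the least $D$ for which it contains $(D,D)$. The \emph{height} $h(f)$ is the supremum of the Newton distance over all coordinates. Set $\nu(f)=1$ if $h(f)\ge2$ and $(h(f),h(f))$ is a vertex of the polygon in some coordinates, and $\nu(f)=0$ otherwise. These are the definitions of~\cite{Var,IM}, except that the coefficients are complex.

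\begin{thm}\label{thm:plane}
Let $\phi:\Z^2\to\C$ have $r=1$ and more than one point in its support. Among the pairs $(h(f),\nu(f))$ attached to the peaks there is a lexicographically largest one $(h,\nu)$, and
\[
\norm{\phi^{(n)}}_\infty\asymp n^{-1/h}(\log n)^\nu\qquad\text{for all }n\ge2.
\]
\end{thm}

If $\phi$ is supported on a line, this is the estimate of~\cite{RS1}. If $\hat\phi=e^{-i\gamma}$ with $\gamma$ the Klein-Gordon dispersion relation, then $h=4/3$ by~\cite{BG}.

\begin{rem}
The logarithm occurs for $\hat\phi=1-\sin^2(\xi_1/2)\sin^2(\xi_2/2)$, where the rate is $n^{-1/2}\log n$. For an example which mixes damping, oscillation and curvature, take
\[
\hat\phi=\big(1+\tfrac i2y_1^5-\tfrac12y_1^6\big)\big(1-\tfrac14y_2^2\big),\qquad y_1=\sin\xi_1,\quad y_2=\sin\xi_2-\sin^2\xi_1 .
\]
The peaks are the points where $y=0$. At each of them the Newton polygon in the coordinates $y$ has vertices $(5,0)$ and $(0,2)$. These coordinates realize the height, by~\cite[Proposition 0.7]{Var} applied to $|f|^2$. Thus $\norm{\phi^{(n)}}_\infty\asymp n^{-7/10}$, although $\int|\hat\phi|^n\asymp n^{-2/3}$.
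\end{rem}

\subsection{Oscillatory integrals with parameters}
Theorem~\ref{thm:main} is derived from a statement about families of integrals. In this paper a subset of $\R^l$ is called \emph{subanalytic} if it is subanalytic in $(\R\mathbb P^1)^l$, and a function is subanalytic if its graph is. Examples are semialgebraic functions and functions analytic near a closed cube, restricted to that cube. For complex matrices such terms refer to the real and imaginary parts of the entries.

Let $U\subset\R^d$ be a bounded subanalytic set and $V\subset\R^e$ a bounded open cube. Let $F$ and $\eta$ be bounded subanalytic $m\times m$ matrix functions on $U\times V$ and $U$ respectively. Assume that $F$ is Lipschitz in $v$, uniformly in $\xi$, and that its eigenvalues have nonnegative real part. Define
\begin{equation}\label{eq:J}
J(t,v)=\int_Ue^{-tF(\xi,v)}\eta(\xi)\,d\xi,\qquad M_p(t)=\norm{J(t,\cdot)}_{L^p(V)} .
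\end{equation}

\begin{thm}\label{thm:family}
Either $M_\infty(t)=O(t^{-K})$ for every $K$, or for each $1\le p\le\infty$ there are exponents $\mu(p),k(p)$ of the form described in Theorem~\ref{thm:main} and a constant $L$ such that
\begin{equation}\label{eq:family}
\sup_{T\le t\le T+L}M_p(t)\asymp T^{-\mu(p)}(\log T)^{k(p)}\qquad\text{for all large }T.
\end{equation}
\end{thm}

Theorem~\ref{thm:family} applies, for instance, to the $L^p$ norms over large spheres of the Fourier transform of a bounded subanalytic set. The example of a ball shows that the supremum over $t$ cannot be omitted.

\section{Proof of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:family}}
We first collect the tools. A function on a subanalytic set is \emph{constructible} if it is a finite sum of products of subanalytic functions and logarithms of positive subanalytic functions.

\begin{prop}[{\cite[Theorem 1.3]{CM1}}]\label{prop:CM}
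If $G(x,y)$ is constructible and is integrable in $y$ for every $x$, then $\int G(x,y)\,dy$ is constructible.
\end{prop}

Constructible functions are definable in the structure $\R_{\rm an,exp}$, which is o-minimal~\cite{DM}. We use the following standard consequences~\cite{vdD}. Derivatives and quotients of definable functions are definable. In a definable family of continuous functions on $\R$, each member is monotone on a uniformly bounded number of intervals covering $\R$. A definable map with discrete fibers has fibers of bounded cardinality. Any point in the closure of a definable set is the limit of a continuous definable curve in the set.

\begin{lem}\label{lem:BV}
Let $g(z,v)$ be definable on $\{\Re z>0\}\times V$ and holomorphic in $z$. There is a constant $C_0$ such that for all $s>0$, $v\in V$ and all intervals $\Omega\subset\R$,
\begin{equation}\label{eq:BV}
\int_\Omega|\partial_zg(s+iu,v)|\,du\le C_0\sup_{u\in\Omega}|g(s+iu,v)|.
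\end{equation}
If $g(z,v)=\int_0^\infty A(t,v)e^{-tz}dt$, with $A$ continuous and polynomially bounded in $t\ge0$, then
\begin{equation}\label{eq:BV2}
te^{-ts}|A(t,v)|\le C_0\sup_{u\in\R}|g(s+iu,v)|\qquad\text{for all }t,s>0.
\end{equation}
\end{lem}

\begin{proof}
The left side of~\eqref{eq:BV} is the variation of $u\mapsto g(s+iu,v)$, whose real and imaginary parts have boundedly many intervals of monotonicity. The function $te^{-ts}A(t,v)$, extended by zero to $t<0$, has Fourier transform $-\partial_zg(s+iu,v)$. Hence~\eqref{eq:BV2} follows by Fourier inversion.
\end{proof}

The next two propositions are proved in Section~\ref{sec:constr}. Let $X=(0,1)\times V$, with coordinates $(s,v)$ and measure $ds\,dv/s$. Call $G:X\to\R$ \emph{admissible} if it is continuous and constructible and if, for every $\sigma>0$, it is bounded on $\{s\ge\sigma\}$ and not identically zero on $\{s<\sigma\}$. For $0<q\le\infty$ let $\norm G_{q,\sigma}$ be its $L^q$ (quasi)norm on $\{\sigma<s<2\sigma\}$.

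\begin{prop}\label{prop:norm}
Let $G$ be admissible and $0<q\le\infty$. Then for small $\sigma$
\begin{equation}\label{eq:norm}
\norm G_{q,\sigma}\asymp\sigma^a\log^{b+j/q}(1/\sigma),
\end{equation}
where $b\ge0$ and $0\le j\le e$ are integers. As a function of $1/q$, the exponent $a$ is the minimum of finitely many affine functions with rational coefficients.

Suppose that $\tilde G$ is also admissible and $\norm{\tilde G}_{q,\sigma}\lesssim\norm G_{q,\sigma}$ for small $\sigma$. Then, for a suitable choice of $b$ and $j$ in~\eqref{eq:norm}, there are a subanalytic set $E\subset\R^{e+1}$, a measure $\fm$ on $E$ with subanalytic density, a subanalytic map $\pi=(s,v):E\to(0,\frac12)\times V$ and a subanalytic function $w>0$ on $E$ such that
\begin{enumerate}
\item[(a)] $|\tilde G\circ\pi|\lesssim|G\circ\pi|\asymp w\log^b(1/s)$;
\item[(b)] $\fm\{\sigma\le s\le2\sigma\}\lesssim\log^j(1/\sigma)$ for $\sigma\le\frac12$, and the reverse inequality holds for small $\sigma$;
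\item[(c)] $\norm{s^aw^{-1}\,\Psi\circ\pi}_{L^q(\fm)}\lesssim\norm\Psi_{L^q(X)}$ for all Borel functions $\Psi$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:tauber}
Let $N\ge1$ and $\ell\ge0$ be integers, and let $B$ be continuous with $0\le B(t)\lesssim\log^\ell(2+t)$ for $t\ge0$. Suppose that
\[
g(z)=\int_0^\infty t^{N-1}B(t)e^{-tz}\,dt
\]
is constructible on $\{\Re z>0\}$ and that $g(\sigma)\gtrsim\sigma^{-N}\log^\ell(1/\sigma)$ for small $\sigma>0$. Then there is $L$ such that $\sup_{[T,T+L]}B\gtrsim\log^\ell T$ for all large $T$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Schur triangularization shows that $|e^{-tF}|\lesssim(1+t)^{m-1}$. By Duhamel's formula the Lipschitz constant of $J(t,\cdot)$ is also polynomially bounded. So if $M_1$ decays faster than every power, then $M_\infty$ does too. Assume this is not the case. Fix $K\ge1$ such that $M_1(t)$, and hence each $M_p(t)$, is not $O(t^{-K})$. Fix an integer $N>2K$, and put $W(\tau)=\tau^Ne^{-\tau}$ and $q=p/2$.

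\emph{Step 1: time averages.} For each integer $l\ge1$ and $\Re z>0$,
\begin{equation}\label{eq:laplace}
\int_0^\infty t^{l-1}J(t,v)e^{-tz}\,dt=(l-1)!\int_U(z+F(\xi,v))^{-l}\eta(\xi)\,d\xi .
\end{equation}
This is constructible in $(z,v)$ by Proposition~\ref{prop:CM}. The tensor product $J\otimes\bar J$ is an integral of the same kind over $U\times U$, with phase $F(\xi,v)\otimes1+1\otimes\bar F(\xi',v)$, and $|J|^2$ is a sum of some of its entries. Therefore the Laplace transform of $t^{l-1}|J(t,v)|^2$ is constructible as well. In particular the functions
\[
S_l(s,v)=\int_0^\infty W(ts)^l\,|J(t,v)|^2\,\frac{dt}t,\qquad l=1,3,
\]
are admissible. On a vertical line, the Laplace transform of a nonnegative function has its largest modulus at the real point. Thus~\eqref{eq:BV2}, applied to $t^{lN-1}|J|^2$ on the line $\Re z=ls$, gives
\begin{equation}\label{eq:pointwise}
W(ts)^l\,|J(t,v)|^2\lesssim S_l(s,v)\qquad\text{for all }t,s>0,\ v\in V.
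\end{equation}

\emph{Step 2: the upper bound.} Let $a,b,j$ be given by~\eqref{eq:norm} for $G=S_3$. Set
\[
\mu=a/2,\qquad k=b/2+j/p,\qquad\rho(T)=T^{-\mu}\log^kT,
\]
and let $J^*(T,v)=\sup_{T\le t\le2T}|J(t,v)|$. By~\eqref{eq:pointwise}, $J^*(T,v)^2\lesssim S_3(s,v)$ whenever $1<Ts<2$. Hence
\begin{equation}\label{eq:upper}
\norm{J^*(T,\cdot)}_{L^p(V)}\lesssim\rho(T),\qquad T\ge2.
\end{equation}
This proves the upper bound in~\eqref{eq:family}. It also shows that $\mu\le K<N/2$.

For $\sigma<s<2\sigma$ we have $S_1(s,v)^{1/2}\lesssim\sigma^{N/2}+\sum_TW(T\sigma)^{1/2}J^*(T,v)$, where $T=2,4,8,\dots$. Since $\mu<N/2$, Minkowski's inequality and~\eqref{eq:upper} give
\begin{equation}\label{eq:S1}
\norm{S_1}_{q,\sigma}\lesssim\rho(1/\sigma)^2\asymp\norm{S_3}_{q,\sigma}.
\end{equation}

\emph{Step 3: the lower bound.} Apply the second part of Proposition~\ref{prop:norm} to $G=S_3$ and $\tilde G=S_1$. With $(s,v)=\pi$, define
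\[
B(t)=\int_EW(ts)^2\,|J(t,v)|^2\,\frac{d\fm}w .
\]
By~\eqref{eq:pointwise} with $l=1$ and property (a),
\begin{equation}\label{eq:integrand}
W(ts)^2|J(t,v)|^2/w\lesssim W(ts)\log^b(1/s)\qquad\text{on }E.
\end{equation}
Summing over dyadic ranges of $s$ and using (b), we find that $B$ is continuous and $B(t)\lesssim\log^{b+j}(2+t)$. The Laplace transform of $t^{N-1}B(t)$ is
\[
g(z)=\int_Es^{2N}\Big(\int_0^\infty t^{3N-1}|J(t,v)|^2e^{-t(z+2s)}\,dt\Big)\frac{d\fm}w,
\]
which is constructible by Step 1 and Proposition~\ref{prop:CM}. If $\sigma\le s\le2\sigma$ then $W(t\sigma)\ge2^{-N}W(ts)$, so (a) and (b) imply
\[
\sigma^Ng(\sigma)=\int_0^\infty W(t\sigma)B(t)\,\frac{dt}t\gtrsim\int_{\{\sigma\le s\le2\sigma\}}S_3(s,v)\,\frac{d\fm}w\gtrsim\log^{b+j}(1/\sigma).
\]
By Proposition~\ref{prop:tauber}, each interval $[T,T+L]$ with $T$ large contains a time $t$ at which $B(t)\ge c\log^{b+j}t$. Fix such a $t$.

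Let $E_t=E\cap\{\Lambda^{-1}\le ts\le\Lambda\}$. By~\eqref{eq:integrand} and (b) we can choose $\Lambda$, independently of $t$, so that $E\setminus E_t$ contributes at most $\frac c2\log^{b+j}t$ to $B(t)$. The function $Y=|J(t,v)|^2/(w\log^bt)$ then satisfies
\[
Y\lesssim1\ \text{ on }E_t,\qquad\int_{E_t}Y\,d\fm\gtrsim\log^jt,\qquad\fm(E_t)\lesssim\log^jt .
\]
It follows that $Y\gtrsim1$ on a subset of $E_t$ of measure $\gtrsim\log^jt$. In (c), let $\Psi(s,v)$ equal $|J(t,v)|^2$ for $\Lambda^{-1}\le ts\le\Lambda$ and zero elsewhere. We obtain
\[
M_p(t)^2\gtrsim t^{-a}\log^{b+j/q}t=\rho(t)^2,
\]
which is the lower bound in~\eqref{eq:family}.

\emph{Step 4: $k(\infty)$ is an integer.} Let $p=\infty$ and $R(s,u,v)=\int_0^\infty W(ts)e^{-itu}J(t,v)\,dt/t$. By~\eqref{eq:laplace}, $R$ is constructible, and it is $O(s^N)$ for $u$ outside a bounded open interval $\Omega$. Cauchy-Schwarz gives $|R|\lesssim S_1^{1/2}$, and~\eqref{eq:BV2} gives $|J(t,v)|\lesssim\sup_u|R(s,u,v)|$ for $1<ts<2$. By~\eqref{eq:S1} and Step 3, the supremum of $|R|$ over $(\sigma,2\sigma)\times\Omega\times V$ is thus $\lesssim\rho(1/\sigma)$, and is $\gtrsim\rho(1/\sigma)$ along a sequence $\sigma\to0$. Apply~\eqref{eq:norm} with $q=\infty$ and parameters $(u,v)$ to the real and imaginary parts of the entries of $R$, ignoring those which vanish for small $s$. The power of the logarithm so obtained is an integer, and it must equal $k$.
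\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:local}
Divide $\phi$ by $r$, so that $r=1$. Given $\xi_0$, surround the unimodular eigenvalues of $\hat\phi(\xi_0)$ by small disjoint discs, and choose a branch of the logarithm on each. For $\xi$ near $\xi_0$, let $\Pi(\xi)$ be the Riesz projection of $\hat\phi(\xi)$ for these discs. Let $F(\xi)$ equal $-\log\hat\phi(\xi)$ on the range of $\Pi(\xi)$ and zero on its kernel. Both are analytic, the eigenvalues of $F$ have nonnegative real part, and
\[
\hat\phi^n\Pi=e^{-nF}\Pi,\qquad|\hat\phi^n(1-\Pi)|\lesssim e^{-cn}.
\]

Take a fine grid in $[-\pi,\pi)^d$, and let $\chi$ run through the tensor products of piecewise linear hat functions centered at its points. Their $2\pi\Z^d$-translates sum to one. If the grid is fine enough, each $\chi$ is supported in one of the neighborhoods above, with corresponding $F_\chi$ and $\Pi_\chi$. The integrals
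\[
J_\chi(t,v)=\int e^{-t(F_\chi(\xi)+iv\cdot\xi)}\,\Pi_\chi(\xi)\chi(\xi)\,d\xi
\]
are of the form~\eqref{eq:J} on any cube $V$, and uniformly in $x\in\Z^d$
\begin{equation}\label{eq:pieces}
(2\pi)^d\phi^{(n)}(x)=\sum_\chi J_\chi(n,x/n)+O(e^{-cn}).
\end{equation}

The weighted norm in~\eqref{eq:expdecay} is submultiplicative. So if $V$ is a large enough cube centered at $0$, the $\ell^1$ norm of $\phi^{(n)}$ outside $\frac n2V$ is at most $e^{-n}$. The function $x\mapsto J_\chi(n,x/n)$ on $\R^d$ is $O(n^{m-1})$ and has spectrum in a fixed compact set, so it is reproduced by convolution with a fixed Schwartz function. Its $\ell^p$ norm on $\Z^d\cap\frac n2V$ is therefore bounded by a multiple of its $L^p$ norm on $nV$, up to a rapidly decaying error. Consequently, for every $K$,
\begin{equation}\label{eq:sampling}
\norm{\phi^{(n)}}_p\lesssim n^{d/p}\sum_\chi\norm{J_\chi(n,\cdot)}_{L^p(V)}+O(n^{-K}).
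\end{equation}

In the other direction, let $n\le t\le n+L$. Then for $x\in\R^d$
\[
J_\chi(t,x/t)=\sum_{x'\in\Z^d}\phi^{(n)}(x')\,\psi(x-x'),\qquad\psi(x)=\int e^{-(t-n)F_\chi}\Pi_\chi\,\chi\,e^{-ix\cdot\xi}\,d\xi .
\]
Since $\chi$ is a product of hat functions and the other factors are smooth, $|\psi(x)|\le C_L\prod_l(1+|x_l|)^{-2}$. Schur's test yields
\begin{equation}\label{eq:forward}
t^{d/p}\norm{J_\chi(t,\cdot)}_{L^p(V)}\le C_L'\norm{\phi^{(n)}}_p,\qquad n\le t\le n+L.
\end{equation}

We have $\norm{\phi^{(n)}}_1\ge\max|\hat\phi^n|\ge1$, so by~\eqref{eq:sampling} not all the $J_\chi$ decay rapidly. Apply Theorem~\ref{thm:family} to those which do not, and select the largest of the resulting rates. By~\eqref{eq:sampling} and~\eqref{eq:forward}, $\norm{\phi^{(n)}}_p$ is comparable to $n^{d/p}$ times this rate for large $n$. As $\phi^{(n)}$ is never zero, the comparison extends to all $n\ge2$. \qed

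\subsection{Proof of Theorems~\ref{thm:volume} and~\ref{thm:plane}}
Now $\phi$ is scalar and $r=1$. Write $\mu=\mu(\infty)$, $k=k(\infty)$ and $\rho(t)=t^{-\mu}\log^kt$. Note that $\mu\ge0$ by~\eqref{eq:inversion}. We keep only the pieces with $\Pi_\chi=1$, since $|\hat\phi|<1$ on the supports of the others. Formulas~\eqref{eq:BV2} and~\eqref{eq:laplace}, with $l=2$ and $s=1/t$, give
\begin{equation}\label{eq:absolute}
|J_\chi(t,v)|\lesssim\sup_{u\in\R}\int\frac{\chi(\xi)\,d\xi}{1+t^2|F_\chi(\xi)+i(u+v\cdot\xi)|^2},\qquad v\in V.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Define
\[
\cV_1(t)=\sum_\chi\ \sup_{u\in\R,\,v\in V}\int_{\{|F_\chi+i(u+v\cdot\xi)|\le1/t\}}\chi\,d\xi .
\]
On the support of $\chi$ we have $\hat\phi=e^{-F_\chi}$. Only boundedly many branches of the logarithm matter for given $(u,v)$, because $V$ is bounded. Hence $\cV_1(2t)\lesssim\cV(t)\lesssim\cV_1(t/2)$ for large $t$.

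For $\Re z\ge0$ the real part of $(1+z)^{-1}$ is positive, and it is at least $1/4$ if $|z|\le1$. So~\eqref{eq:laplace} with $l=1$, together with~\eqref{eq:forward}, implies
\[
\cV_1(t)\lesssim\frac1t\int_0^\infty e^{-\tau/t}\rho(2+\tau)\,d\tau .
\]
If $\mu\ge1$, both quantities in the theorem would be $O(n^{-a})$ for every $a<1$. Thus $\mu<1$, and $\cV_1(t)\lesssim\rho(2+t)$ for all $t>0$. By~\eqref{eq:pieces} and~\eqref{eq:absolute}, for large $n$ and any $l_0$,
\[
\rho(n)\lesssim\sum_{l\ge0}4^{-l}\cV_1(2^{-l}n)\lesssim\cV_1(2^{-l_0}n)+2^{-l_0}\rho(n).
\]
Fix $l_0$ large enough to absorb the last term. Since $\cV_1$ is monotone, we get $\cV_1(t)\gtrsim\rho(t)$ for large $t$.
\end{proof}

For the planar theorem we need the uniform estimate for real phases that underlies~\cite{BG}. For analytic phases, estimates of this type go back to Karpushkin~\cite{Ka}.

\begin{prop}[{\cite[Theorem 1.1]{IM}}]\label{prop:IM}
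Let $\psi\not\equiv0$ be real valued and analytic near $0\in\R^2$, with $\psi(\xi)=O(|\xi|^2)$. If $\beta$ is smooth and supported sufficiently close to $0$, then for all $t\in\R$ and $x\in\R^2$
\[
\Big|\int e^{i(t\psi(\xi)+x\cdot\xi)}\beta(\xi)\,d\xi\Big|\lesssim(1+|t|)^{-1/h(\psi)}\log^{\nu(\psi)}(2+|t|).
\]
\end{prop}

Suppose that $(h(\psi),\nu(\psi))\le(h,\nu)$ lexicographically, with $h>1$. The identity $(1+y^2)^{-1}=\frac12\int e^{-|\tau|+i\tau y}d\tau$ then shows that, on a small neighborhood $\Omega$ of $0$,
\begin{equation}\label{eq:IMsub}
\int_\Omega\frac{d\xi}{1+t^2(\psi(\xi)+u+v\cdot\xi)^2}\lesssim t^{-1/h}\log^\nu t,\qquad t\ge2,\ u\in\R,\ v\in\R^2 .
\end{equation}
The next lemma makes this estimate available for complex phases.

\begin{lem}\label{lem:pencil}
Let $f\not\equiv0$ be complex valued and analytic near $0\in\R^2$, with $f(\xi)=O(|\xi|^2)$. Put $h=h(f)$ and $\nu=\nu(f)$.
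\begin{enumerate}
\item In any neighborhood of $0$ and for any $\delta>0$, $\vol\{|f|\le\eps\}\gtrsim\eps^{1/h+\delta}$ as $\eps\to0$. If $\nu=1$, then $\vol\{|f|\le\eps\}\gtrsim\eps^{1/h}\log(1/\eps)$.
\item If $h>1$, there is $\theta\in[0,1]$ such that $f_\theta=\Im f+\theta\Re f$ is not identically zero and $(h(f_\theta),\nu(f_\theta))\le(h,\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose coordinates $y$ whose Newton distance $D$ is close to $h$. Perturbing a supporting line at $(D,D)$, we find weights $w_1,w_2>0$ with $w_1+w_2\le1/h+\delta$ and $w\cdot\alpha\ge1$ on the Newton polygon. By Taylor's theorem $|f|\le\eps$ on the box $|y_l|\le c\eps^{w_l}$, $l=1,2$. If $(h,h)$ is a vertex, there is a compact segment of such weights with $w_1+w_2=1/h$. The union of the corresponding boxes has area $\gtrsim\eps^{1/h}\log(1/\eps)$.

(2) In any coordinates the Newton polygon of $|f|^2=f\bar f$ is that of $f$ dilated by $2$. So $h(|f|^2)=2h$, and $\nu(|f|^2)=\nu$ because a vertex $(h,h)$ with $h>1$ has $h\ge2$. Applying~\eqref{eq:IMsub} to $|f|^2$ with $t=\eps^{-2}$ gives $\vol(\Omega\cap\{|f|\le\eps\})\lesssim\eps^{1/h}\log^\nu(1/\eps)$.

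For fixed $\xi$, the set of $\theta\in[0,1]$ with $|f_\theta(\xi)|\le\eps$ has length $\lesssim\min(1,\eps/|f(\xi)|)$. Indeed, if this set is nonempty and $|f(\xi)|\ge3\eps$, then $|\Re f(\xi)|\ge|f(\xi)|/3$. Since $h>1$, it follows that
\[
\int_0^1\vol(\Omega\cap\{|f_\theta|\le\eps\})\,d\theta\lesssim\int_\Omega\min\Big(1,\frac\eps{|f|}\Big)\,d\xi\lesssim\eps^{1/h}\log^\nu(1/\eps).
\]
By Fatou's lemma there is a $\theta$ for which $\vol(\Omega\cap\{|f_\theta|\le\eps\})\lesssim\eps^{1/h}\log^\nu(1/\eps)$ along a sequence $\eps\to0$. Then $f_\theta\not\equiv0$, and part (1) applied to $f_\theta$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Consider a peak, with $f$ as in~\eqref{eq:peak}, and write $h'=h(f)\ge1$ and $\nu'=\nu(f)$. We claim that if $\chi$ is supported close enough to this peak, then
\begin{equation}\label{eq:localplane}
\sup_{v\in V}|J_\chi(n,v)|\lesssim n^{-1/h'}\log^{\nu'}n .
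\end{equation}
After a translation, $F_\chi$ differs from $f$ by an imaginary affine function. Suppose $h'>1$, and take $\theta$ from Lemma~\ref{lem:pencil}. As $|f_\theta+u+v\cdot\xi|\le\sqrt2\,|f+i(u+v\cdot\xi)|$, the claim follows from~\eqref{eq:absolute} and~\eqref{eq:IMsub}.

Suppose $h'=1$. Then the Hessian $Q_1+iQ_2$ of $f$ at $0$ is invertible. For otherwise, since $Q_1\ge0$, any null vector would be annihilated by both $Q_1$ and $Q_2$. There would then be real linear coordinates with $f=cy_1^2+O(|y|^3)$, and the Newton distance would be at least $6/5$. For a nondegenerate complex phase with $\Re f\ge0$ and a smooth $\beta$ of small support, stationary phase with parameters~\cite[Theorems 7.7.1 and 7.7.12]{Ho} gives $|\int e^{-nf-ix\cdot\xi}\beta\,d\xi|\lesssim n^{-1}$ uniformly in $x\in\R^2$. Take $\beta=1$ on the support of $\chi$. The Fourier transform of $\chi$ is integrable, so~\eqref{eq:localplane} follows.

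Next we show that every peak satisfies
\begin{equation}\label{eq:lowerplane}
\mu\le1/h',\qquad\text{and}\quad k\ge\nu'\ \text{ if }\mu=1/h'.
\end{equation}
We may assume that $V$ contains all the velocities $v^*$. For $h'>1$, \eqref{eq:lowerplane} then follows from Lemma~\ref{lem:pencil}(1) and Theorem~\ref{thm:volume}. For $h'=1$, take a smooth bump $\beta\ge0$ of small support. The integral $\int e^{-nf(\xi)}\beta(\sqrt n\,\xi)\,d\xi$ has modulus $\gtrsim1/n$. By~\eqref{eq:peak} its modulus is also at most
\[
\sum_x|\phi^{(n)}(x)|\,\Big|\int e^{i(x-nv^*)\cdot\xi}\beta(\sqrt n\,\xi)\,d\xi\Big|\lesssim\norm{\phi^{(n)}}_\infty .
\]
Thus $\mu\le1$, as required.

Cover the compact set of peaks by finitely many neighborhoods in which~\eqref{eq:localplane} is valid, and let $(h,\nu)$ be the largest pair attached to their centers. On a fine enough grid, each $\chi$ is supported either in one of these neighborhoods or away from all peaks. So~\eqref{eq:pieces} gives $\rho(n)\lesssim n^{-1/h}\log^\nu n$. Comparing with~\eqref{eq:lowerplane}, we find that $\mu=1/h$, that $k=\nu$, and that no peak has a larger pair.
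\end{proof}

\section{Applications to periodic quantum systems}\label{sec:quantum}

Let $H$ be a self-adjoint, translation invariant operator of finite range on $\ell^2(\Z^d;\C^m)$. Its symbol $H(\xi)$ is a Hermitian matrix of trigonometric polynomials. This class contains the Schr\"odinger operators with periodic potential on $\Z^d$, or on any locally finite $\Z^d$-periodic graph with $m$ vertices per cell. A \emph{flat band} is a number which is an eigenvalue of $H(\xi)$ for all $\xi$.

\begin{thm}\label{thm:periodic}
For $1\le p\le\infty$ there are exponents of the form described in Theorem~\ref{thm:main} such that
\[
\norm{e^{-itH}}_{\ell^1\to\ell^p}\asymp t^{-\mu(p)}(\log t)^{k(p)}\qquad\text{for all real }t\ge2 .
\]
Moreover $\mu(\infty)>0$ if and only if $H$ has no flat band.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:main} to $\hat\phi=e^{-iH(\xi)}$. The $\ell^1\to\ell^p$ norm of a convolution operator is comparable to the $\ell^p$ norm of its kernel. Noninteger times are covered because $e^{-i\tau H}$ is bounded on $\ell^1$, uniformly for $|\tau|\le1$.

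If $\lambda$ is a flat band, the time averages of $e^{it\lambda}e^{-itH}$ converge strongly to a nonzero projection, and the kernel cannot tend to zero uniformly. Suppose there is no flat band. Off a closed null set, the eigenvalues and eigenprojections of $H(\xi)$ are locally analytic. No local eigenvalue is an affine function $u+v\cdot\xi$. If it were, $\det(u+v\cdot\xi-H(\xi))$ would vanish on all of $\R^d$, so $v=0$ by boundedness and $u$ would be a flat band. Hence each eigenvalue has a nonzero Hessian almost everywhere. Up to a set of measure $\eps$, the torus is then a finite union of cubes on which each eigenvalue has a second directional derivative bounded away from zero. By van der Corput's lemma the kernel is at most $C\eps+C_\eps t^{-1/2}$. It therefore tends to zero uniformly, and since $k(\infty)\ge0$ this forces $\mu(\infty)>0$.
\end{proof}

Suppose in addition that $H$ is real and $H(\xi)>0$ for all $\xi$. The equation $u_{tt}+Hu=0$ describes a pinned harmonic crystal. Let $T_t$ be its solution operator, acting on $u_t+iu$. The quantum dynamics acts on Weyl operators by $\tau_t(\mathsf W(f))=\mathsf W(T_tf)$; see~\cite[Section 4]{BG} for the square lattice.

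\begin{cor}
There are a rational $\mu\ge0$ and an integer $k\ge0$ such that
\[
\sup_{\norm f_1,\norm g_1\le1}\big\Vert[\tau_t(\mathsf W(f)),\mathsf W(g)]\big\Vert\asymp t^{-\mu}(\log t)^k,\qquad t\ge2 .
\]
\end{cor}

\begin{proof}
By the Weyl relations the commutator has norm $|1-e^{i\Im\langle T_tf,g\rangle}|$. On pairs $(u_t,u)$ the symbol of $T_t$ is $\exp t\big(\begin{smallmatrix}0&-H(\xi)\\1&0\end{smallmatrix}\big)$, which is analytic, has spectral radius one and is bounded uniformly in $t$. So the supremum is comparable to the $\ell^\infty$ norm of the kernel of $T_t$, and Theorem~\ref{thm:main} applies as in the previous proof.
\end{proof}

\section{Properties of constructible functions}\label{sec:constr}

Throughout this section $X=(0,1)\times V$. We write $y=(y_0,\dots,y_e)$ for a point of the cube $(0,1)^{e+1}$, and $dy/y=\prod dy_i/y_i$.

\begin{lem}\label{lem:charts}
Let finitely many continuous constructible functions on $X$ be given. Up to a null set, $X$ is covered by the images of finitely many subanalytic local diffeomorphisms $\pi=(s,v):(0,1)^{e+1}\to X$ with fibers of bounded cardinality, for which
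\[
s=y^\kappa u_0(y),\qquad\pi^*\Big(\frac{ds\,dv}s\Big)=y^\lambda u_1(y)\,\frac{dy}y .
\]
Here $u_0,u_1$ are positive and analytic on the closed cube, and $\kappa,\lambda$ are integer vectors with $\kappa_i\ge0$ and $\kappa_i+\lambda_i\ge1$. Each of the given functions $G$ has an expansion
\begin{equation}\label{eq:series}
G\circ\pi=\sum_{\alpha,\beta}c_{\alpha\beta}\,y^\alpha(\log y)^\beta,\qquad\sum|c_{\alpha\beta}|<\infty,
\end{equation}
where $\beta$ runs over finitely many multi-indices and the integers $\alpha_i$ are bounded below.
\end{lem}

\begin{proof}
We use two theorems of Hironaka, in the form of~\cite[Theorem 0.1 and Corollary 4.9]{BM}. A compact subanalytic set is the analytic image of a compact analytic manifold of the same dimension. A nonzero analytic function becomes locally a monomial times a unit after composition with a suitable proper surjective analytic map, which is a local isomorphism on a dense open set.

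List the coordinates of $X$ and all subanalytic functions occurring in the formulas for the given functions as $a_1,\dots,a_l$. Let $\Gamma\subset(\R\mathbb P^1)^l$ be the image of $X$ under this list. Then $\bar\Gamma$ has dimension $e+1$ and $\bar\Gamma\setminus\Gamma$ has smaller dimension. Write $\bar\Gamma$ as the image of a compact manifold of dimension $e+1$ under an analytic map $(\tilde a_1,\dots,\tilde a_l)$, and let $\pi$ be the induced map to $\bar X$. Discard the components on which the Jacobian of $\pi$ vanishes identically, since their images are null. On the others $\tilde a_i=a_i\circ\pi$ on a dense set, and each $\tilde a_i$ is locally a quotient of analytic functions.

Apply the second theorem locally to the product of the nonzero numerators and denominators, the Jacobian, and the pullbacks of the affine functions defining the faces of $X$. Apply it once more, including the new Jacobian as a factor; the maps involved are locally composed of blowings-up, and the resolution can be chosen so that the Jacobian of the composite map has normal crossings with the other factors. By compactness finitely many small coordinate cubes suffice. Cut them into orthants and rescale. On each open orthant $\pi$ is a local diffeomorphism into $X$. Its fibers are discrete, so they have bounded cardinality. The logarithm of a positive function $y^\alpha u(y)$ is $\alpha\cdot\log y+\log u(y)$. This gives~\eqref{eq:series} on a dense set, and everywhere by continuity.
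\end{proof}

A series~\eqref{eq:series} with a nonzero coefficient does not vanish identically. To see this, extract the leading term as $y_i\to0$, one variable at a time.

\subsection{Proof of Proposition~\ref{prop:norm}}
Use the charts of Lemma~\ref{lem:charts} for $G$, and also for $\tilde G$ when it is given. Charts with $\kappa=0$ do not meet $\{s<\sigma\}$ for small $\sigma$, and we ignore them. By a \emph{term} we mean a pair $(\alpha,\beta)$ with $c_{\alpha\beta}\ne0$ in one of the remaining charts. Admissibility guarantees that there is one. If $\kappa_i=0$, then $\lambda_i\ge1$ and $G\circ\pi$ stays bounded as $y_i\to0$ with the other variables fixed. So for such $i$ every term has $\alpha_i>0$ or $\alpha_i=\beta_i=0$.

To a term we attach the number
\[
a=\min_{\kappa_i>0}\frac{\alpha_i+\lambda_i/q}{\kappa_i},
\]
the set $I$ of indices attaining the minimum, and the integers $b=\sum_{i\in I}\beta_i$ and $j=|I|-1$. The \emph{order} of the term is the function $\sigma^a\log^{b+j/q}(1/\sigma)$. Some term has the largest order as $\sigma\to0$. Its exponent $a$ is found by inserting the least value of each $\alpha_i$ and minimizing over $i$ and over the charts, so it depends on $1/q$ as claimed.

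\emph{Upper bound.} For each $\beta$, the exponents $\alpha$ that occur have finitely many minimal elements in the product order. Hence $|G\circ\pi|$ is dominated by a finite sum of functions $y^\alpha|\log y|^\beta$ coming from terms. For one of these, write
\[
y^{\alpha+\lambda/q}|\log y|^\beta=(y^\kappa)^a\prod_iy_i^{\alpha_i+\lambda_i/q-a\kappa_i}|\log y_i|^{\beta_i}.
\]
The factors with $i\notin I$ belong to $L^q(dy_i/y_i)$. Where $y^\kappa\asymp\sigma$, the product of the factors with $i\in I$ is $O(\log^b(1/\sigma))$. With the other variables fixed, the set of $y_I=(y_i)_{i\in I}$ with $y^\kappa\asymp\sigma$ has measure $O(\log^j(1/\sigma))$ for $dy_I/y_I$. The contribution of the term to $\norm G_{q,\sigma}$ is therefore at most a constant times its order.

\emph{Lower bound.} Fix a term $(\alpha,\beta)$ of the largest order, with its chart and its data $a,I,b,j$. Put $w=\prod_{i\in I}y_i^{\alpha_i}$, and let $y'$ denote the variables outside $I$. By maximality, every term $(\alpha',\beta')$ of this chart satisfies
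\begin{equation}\label{eq:maximal}
\alpha_i'\ge\alpha_i\ \text{ for all }i\in I,\qquad\text{and}\qquad\sum_{i\in I}\beta'_i\le b\ \text{ if }\alpha'_i=\alpha_i\text{ for all }i\in I .
\end{equation}
The terms of the latter kind add up to $w\,P(y',\log y_I)$, where $P$ is a polynomial of degree exactly $b$ in $\log y_I$ with coefficients analytic in $y'$. Let $P_b$ be its homogeneous part of degree $b$. Choose a compact box $Q$ of values of $y'$ in the open cube, and a closed rational polyhedral cone $\mathcal C\subset(-\infty,0)^I\cup\{0\}$, both with nonempty interior, such that $P_b\neq0$ on $Q\times(\mathcal C\setminus0)$. For a small $s_0$ define
\[
E=\{y:\ y'\in Q,\ \log y_I\in\mathcal C,\ s(y)<s_0\},\qquad d\fm=dy/y .
\]
The condition $\log y_I\in\mathcal C$ consists of monomial inequalities, so $E$ is subanalytic.

On $E$ we have $|\log y_i|\asymp\log(1/s)$ for $i\in I$. Thus $|P|\asymp\log^b(1/s)$, and the remaining terms sum to $O(ws^\delta)$ for some $\delta>0$. This proves $|G\circ\pi|\asymp w\log^b(1/s)$. For fixed $y'$ and small $\sigma$, the condition $\sigma\le s\le2\sigma$ cuts from $\mathcal C$ a slab of width $\asymp1$ at distance $\asymp\log(1/\sigma)$ from the vertex, which gives (b). Finally $wy^{\lambda/q}\asymp s^a$ on $E$. So (c) follows from the change of variables formula and the bound on the fibers of $\pi$. Applying (c) to the restriction of $G$ to $\{\sigma<s<2\sigma\}$ gives the lower bound in~\eqref{eq:norm}.

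It remains to bound $\tilde G$. By what has just been proved, $\norm{\tilde G}_{q,\sigma}$ is comparable to the largest order of a term of $\tilde G$. By hypothesis this does not exceed the order of $(\alpha,\beta)$. So the terms of $\tilde G$ also satisfy~\eqref{eq:maximal}, and $|\tilde G\circ\pi|\lesssim w\log^b(1/s)$ on $E$. \qed

\subsection{Proof of Proposition~\ref{prop:tauber}}
Put $\omega(\sigma)=\sigma^{-N}\log^\ell(1/\sigma)$. The upper bound on $B$ gives
\begin{equation}\label{eq:gbounds}
|g^{(l)}(z)|\lesssim\sigma^{-l}\omega(\sigma)\qquad\text{for }\Re z\ge\sigma,\quad0<\sigma<\tfrac12,\quad l=0,1,2.
\end{equation}
The ratio $g(\sigma)/\omega(\sigma)$ is definable, hence monotone for small $\sigma$, and so it has a limit $c_0\in(0,\infty)$. By~\eqref{eq:gbounds} and Vitali's theorem,
\begin{equation}\label{eq:vitali}
g(\sigma\zeta)/\omega(\sigma)\to c_0\zeta^{-N}\qquad\text{as }\sigma\to0,
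\end{equation}
locally uniformly in $\Re\zeta>0$ and with all derivatives.

This describes $g$ under nontangential approach to $0$. We claim that tangential approach contributes little: for each $\eps\in(0,1)$ there are $\delta,\Lambda>0$ such that
\begin{equation}\label{eq:tangential}
|g'(\sigma+iu)|\le\eps\,\omega(\sigma)/\sigma\qquad\text{whenever }\sigma<\delta\text{ and }\Lambda\sigma<|u|<\delta .
\end{equation}
Suppose not, and consider the definable set of triples $(\sigma,u,\sigma/u)$ at which the inequality fails. Its closure contains the origin. Curve selection provides a continuous function $u(\sigma)$, defined for small $\sigma$, with
\[
u(\sigma)\to0,\qquad|u(\sigma)|/\sigma\to\infty,\qquad|g'(\sigma+iu(\sigma))|>\eps\,\omega(\sigma)/\sigma .
\]
Each value of $\Im z$ between $u(\sigma)$ and $u(2\sigma)$ is attained by this curve at a point with $\sigma\le\Re z\le2\sigma$. By the bound on $g''$, we have $|g'|\gtrsim\eps\,\omega(\sigma)/\sigma$ on a horizontal segment of length $c\eps\sigma\le\sigma$ to the right of that point. Using~\eqref{eq:BV} and~\eqref{eq:gbounds}, we conclude that
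\[
\eps^2\omega(\sigma)\,|u(2\sigma)-u(\sigma)|\lesssim\int_\sigma^{3\sigma}\!\!\int_\R|g'(s+iu)|\,du\,ds\lesssim\sigma\,\omega(\sigma).
\]
Summing over the scales $\sigma/2,\sigma/4,\dots$ gives $|u(\sigma)|\lesssim\eps^{-2}\sigma$. This contradiction proves~\eqref{eq:tangential}.

Let $T$ be large and $\sigma=1/T$. The function $A(t)=t^{N+1}B(t)e^{-\sigma t}$, extended by zero to $t<0$, has Fourier transform $g''(\sigma+iu)$. Take a Schwartz function $\psi$ whose Fourier transform $\hat\psi$ has values in $[0,1]$, equals $1$ near $0$, and is supported in $(-\delta,\delta)$. Then
\[
\frac{(A*\psi)(T)}{T^{N+1}\log^\ell T}=\frac\sigma{2\pi\omega(\sigma)}\int g''(\sigma+iu)\hat\psi(u)e^{iuT}\,du .
\]
By~\eqref{eq:tangential}, and by~\eqref{eq:BV} applied to $g'$, the range $|u|>\Lambda\sigma$ contributes at most $C_0\eps$, where $C_0$ does not depend on $\eps$. By~\eqref{eq:vitali}, the contribution of $|u|\le\Lambda\sigma$ converges as $T\to\infty$ to
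\[
\frac{c_0N(N+1)}{2\pi}\int_{-\Lambda}^\Lambda\frac{e^{iy}\,dy}{(1+iy)^{N+2}} .
\]
As $\Lambda\to\infty$ this tends to $c_1=c_0\exp(-1)/(N-1)!>0$. Fix $\eps$ with $C_0\eps<c_1/4$, and then enlarge $\Lambda$, which preserves~\eqref{eq:tangential}. We obtain
\[
|(A*\psi)(T)|\ge\tfrac12c_1T^{N+1}\log^\ell T\qquad\text{for all large }T.
\]
On the other hand $\sup A\lesssim T^{N+1}\log^\ell T$, and $\psi$ does not depend on $T$. Choose $L$ so that $\int_{|t|>L/2}|\psi|$ is sufficiently small. Then $A(t)\gtrsim T^{N+1}\log^\ell T$ at some $t$ with $|t-T|\le L/2$, and there $B(t)\gtrsim\log^\ell T$. Replacing $T$ by $T+L/2$ completes the proof. \qed

\end{document}
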